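\documentclass[10pt, conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{{\it Proof:}}{ $\Box$}
\newcommand{\Elo}{\underline{E}}
\newcommand{\Ehi}{\overline{E}}

\begin{document}
\title{A Short Proof of the Exact Exponents\\ in Source/Channel Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Tridenski--Zamir formula for the exact
i.i.d. random coding exponent of Forney's optimum erasure/list decoder.
The error probability is bounded from above, without types, by Markov's
inequality for products of likelihoods of distinct codewords.
It is bounded from below using a single joint type,
and one minimax identity shows that the bounds agree.
The same steps give the exponents of lossy encoding success and of the
simplified decoder, and a short addition gives the encoding failure exponent.
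The proof also covers the minimal distortion levels,
which the original theorems leave open.
\end{abstract}

\section{Introduction}
The purpose of this note is to derive, by an elementary argument,
the exact random coding exponents of Tridenski and Zamir \cite{TZ}.
Their duality treats a channel input-output pair as a source,
and the incorrect codewords as its reproductions.
The development in \cite{TZ} culminates in its Theorem~6, our main target,
which identifies the error exponent of Forney's optimum tradeoff decoder
\cite{Forney68} as
\begin{equation} \label{eqIntro}
\min\Big\{\sup_{0\le\rho\le1,\;s\ge0}F(s,\rho),\;\;
\sup_{\rho\ge0,\;0\le s\le1}F(s,\rho)\Big\},
\end{equation}
where $F=E_0-\rho R$ is a function of Gallager's kind.
Forney's own bound reaches only the square $0\le s,\rho\le1$,
in which the two strips of (\ref{eqIntro}) intersect.

The difficulty is that the decoder compares one likelihood with a sum of
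exponentially many others. Earlier exact analyses divide this sum into type
classes and study the random number of codewords in each class.
This is the enumerator method of Merhav \cite{Merhav08} and of Somekh-Baruch
and Merhav \cite{SBM}; see also \cite{WM}, \cite{HWM} and the monograph
\cite{Toolbox}. The proofs for \cite{TZ}, given in \cite{TZlong}, divide the
sum in the same way. The resulting implicit formula must then be made explicit.
For the first strip alone, \cite[Sec.~5]{TZlong} does this with three minimax
exchanges and a case distinction at a critical rate.
The recent one-shot bounds of \cite{EF} concern a different erasure rule.

Our argument needs no large deviations of enumerators.
Fix an integer $k$. If a sum of positive terms exceeds $1$, then either one term
is at least $1/k$, or the products of $k$ {\em distinct} terms add up to at
least $k^{-k}$. Markov's inequality turns the first alternative into the first
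strip of (\ref{eqIntro}), and the second alternative into the part $\rho\le k$
of the second strip. For the opposite bound it is enough to count the codewords
of one joint type, using two moments. Both explicit formulas come from one
function, which is affine in $(\rho,\rho s)$.

The ingredients have precedents. Separating the largest summand is the
truncation of Fuk and Nagaev \cite{FN}. Markov's inequality was applied to
elementary symmetric polynomials by Schmidt, Siegel and Srinivasan \cite{SSS}.
A union bound over $k$ distinct codewords extends $\rho$ to $[0,k]$ in decoding
with a fixed list size \cite[Problem~5.20]{Gallager68}, \cite{MerhavList},
and the pair $(\rho,\rho s)$ is Forney's parametrization.
The exponents and the duality are due to \cite{TZ}.
Our contribution is the proof, together with the removal of the exceptional
thresholds $D_{\min}$ from \cite[Thms.~2 and~6]{TZ}.

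We state the results first for sources, then for channels,
and prove them in Section~\ref{Proofs}.
They include Theorems~1, 2, 4, 5 and~6 of \cite{TZ}.
The convex envelope of the failure exponent and ML decoding with tie-breaking,
also discussed there, are not revisited.
No result of \cite{TZ} or \cite{TZlong} is used in the proofs.

\section{Exponents for sources} \label{Sources}
Let $P$ and $Q$ be positive distributions on finite sets ${\cal X}$ and
$\hat{\cal X}$. Let $d:{\cal X}\times\hat{\cal X}\to\mathbb{R}$ be any
distortion measure, extended additively to sequences.
Fix $R\ge0$ and $D\in\mathbb{R}$.
Draw independently ${\bf X}\sim P^n$ and $M=\lfloor e^{nR}\rfloor$ codewords
$\hat{\bf X}_m\sim Q^n$, and put
\begin{displaymath}
Z_m\;\triangleq\;\exp\big\{nD-d({\bf X},\hat{\bf X}_m)\big\}.
\end{displaymath}
We consider encoding success and its counterpart for the sum:
\begin{displaymath}
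{\cal E}_s\triangleq\Big\{\max_m Z_m\ge1\Big\},\qquad
{\cal E}_\Sigma\triangleq\Big\{\sum_m Z_m>1\Big\}.
\end{displaymath}
We write $\Elo({\cal E})$ and $\Ehi({\cal E})$ for the lower and upper limits
of $-\frac1n\ln\Pr\{{\cal E}\}$ in $[0,+\infty]$.

For a joint distribution $V=T\circ W$, that is
$V(x,\hat x)=T(x)W(\hat x\,|\,x)$, with mean distortion $d(V)$, let
\begin{align*}
a(V)&\;\triangleq\;D(T\,\|\,P),\\
b(V)&\;\triangleq\;D(V\,\|\,T\times Q)-R,\\
c(V)&\;\triangleq\;d(V)-D.
\end{align*}
All three are finite, continuous and convex in $V$.
A minimum or infimum over the empty set is $+\infty$.

{\em Definition 1 (Implicit formulas):} For all real $R$ and $D$,
\begin{align}
E_s(Q,R,D)&\;\triangleq\;\min_{V:\;c\,\le\,0}\;\big\{a+|b|^+\big\},
\label{eqImp1}\\
E^s(Q,R,D)&\;\triangleq\;\min_{V:\;b\,\le\,0,\;\;b+c\,\le\,0}\;a.
\label{eqImp2}
\end{align}
In terms of
\begin{displaymath}
R(T,Q,D)\triangleq\min_{W:\;d(T\circ W)\le D}D(T\circ W\,\|\,T\times Q),
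\end{displaymath}
(\ref{eqImp1}) reads $\min_T\{D(T\|P)+|R(T,Q,D)-R|^+\}$, as in \cite{TZ}.
For the explicit formulas, define
\begin{align*}
g_s(x)&\;\triangleq\;\sum_{\hat x}Q(\hat x)\,e^{-s[d(x,\hat x)-D]},\\
E_0(s,\rho,Q,D)&\;\triangleq\;-\ln\sum_xP(x)\,g_s(x)^\rho,\\
F(s,\rho)&\;\triangleq\;E_0(s,\rho,Q,D)-\rho R.
\end{align*}

\begin{thm}[Explicit formulas] \label{thmExplicit}
For all real $R$ and $D$,
\begin{align}
E_s(Q,R,D)&\;=\;\sup_{0\le\rho\le1}\;\sup_{s\ge0}\;F(s,\rho),\label{eqExp1}\\
E^s(Q,R,D)&\;=\;\sup_{\rho\ge0}\;\sup_{0\le s\le1}\;F(s,\rho).\label{eqExp2}
\end{align}
\end{thm}

\begin{thm}[Encoding success exponent] \label{thmSuccess}
For all $R\ge0$ and all $D$, including $D=\min_{x,\hat x}d(x,\hat x)$,
\begin{displaymath}
\Elo({\cal E}_s)\;=\;\Ehi({\cal E}_s)\;=\;E_s(Q,R,D).
\end{displaymath}
\end{thm}

\begin{thm}[Exponent of the sum] \label{thmSum}
For all $R\ge0$, all $D$ and all $\epsilon>0$,
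\begin{align}
\Elo({\cal E}_\Sigma)&\ge\min\big\{E_s(Q,R,D),\,E^s(Q,R,D)\big\},
\label{eqSumLo}\\
\Ehi({\cal E}_\Sigma)&\le
\min\big\{E_s(Q,R,D-\epsilon),\,E^s(Q,R-\epsilon,D)\big\}.
\label{eqSumHi}
\end{align}
If $R>0$, then also $\Ehi({\cal E}_\Sigma)\le E_s(Q,R,D)$.
\end{thm}

The last result for sources concerns encoding failure,
${\cal E}_f\triangleq{\cal E}_s^{\,c}$. It is not needed for Forney's decoder.

{\em Definition 2 (Implicit formula):}
\begin{displaymath}
E_f(Q,R,D)\;\triangleq\;\inf_{T:\;R(T,Q,D)\,\ge\,R}D(T\,\|\,P).
\end{displaymath}

\begin{thm}[Encoding failure exponent] \label{thmFailure}
If $E_f(Q,\cdot\,,D)$ is continuous at $R$, as a map into $[0,+\infty]$, then
\begin{displaymath}
\Elo({\cal E}_f)\;=\;\Ehi({\cal E}_f)\;=\;E_f(Q,R,D).
\end{displaymath}
\end{thm}

\section{Exponents for channels} \label{Channels}
As in \cite{TZ}, let $P(y\,|\,x)>0$ be a DMC with finite alphabets.
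Draw codewords ${\bf X}_0,\ldots,{\bf X}_M$ independently from $Q^n$,
where $Q$ is any input distribution, and let ${\bf Y}$ be the output when
${\bf X}_0$ is sent. The duality takes the pair $({\bf X}_0,{\bf Y})$ as the
source, with letter distribution $Q(x)P(y\,|\,x)$, and
${\bf X}_1,\ldots,{\bf X}_M$ as the reproductions.
Input letters are restricted to the support of $Q$, and
\begin{displaymath}
d\big((x,y),\hat x\big)=\ln\frac{P(y\,|\,x)}{P(y\,|\,\hat x)},\qquad
Z_m=e^{nD}\,\frac{P({\bf Y}\,|\,{\bf X}_m)}{P({\bf Y}\,|\,{\bf X}_0)}.
\end{displaymath}
Under this substitution we write $E_e$ and $E^e$ for $E_s$ and $E^s$.
They are given by (\ref{eqExp1}) and (\ref{eqExp2}), where now
\begin{equation} \label{eqE0Chan}
E_0(s,\rho,Q,D)=-\ln\sum_y\phi_y(1-s\rho)\,\phi_y(s)^\rho-s\rho D,
\end{equation}
with $\phi_y(s)\triangleq\sum_xQ(x)P(y\,|\,x)^s$.

The error event ${\cal E}_e$ of the simplified decoder
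\cite[eq.~11a]{Forney68} is that $Z_m\ge1$ for some $m\ge1$.
This is ${\cal E}_s$, so Theorem~\ref{thmSuccess} gives the following.

\begin{cor}[Decoding error exponent]
For all $Q$, all $R\ge0$ and all $D$,
\begin{displaymath}
\Elo({\cal E}_e)\;=\;\Ehi({\cal E}_e)\;=\;E_e(Q,R,D).
\end{displaymath}
\end{cor}

Taking the supremum over $Q$ gives \cite[Thm.~5]{TZ}.
In the same way, Theorem~\ref{thmFailure} gives the exponent of strict
correct decoding, which is the event ${\cal E}_e^{\,c}$.

\section{Error exponent of\\ the optimum tradeoff decoder} \label{Tradeoff}
Forney's optimum decoder \cite[eq.~11]{Forney68} errs on the event
\begin{displaymath}
{\cal E}_{\rm opt}\;\triangleq\;\bigg\{
\ln\frac{P({\bf Y}\,|\,{\bf X}_0)}{\sum_{m=1}^MP({\bf Y}\,|\,{\bf X}_m)}<nD
\bigg\},
\end{displaymath}
which is ${\cal E}_\Sigma$. Let
\begin{displaymath}
E_{\rm opt}(Q,R,D)\;\triangleq\;\min\big\{E_e(Q,R,D),\,E^e(Q,R,D)\big\}.
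\end{displaymath}
By Theorem~\ref{thmExplicit}, this is the expression (\ref{eqIntro}).

\begin{thm}[Exponent of the optimum tradeoff decoder] \label{thmMain}
Let $R\ge0$ and $D\in\mathbb{R}$.

(i) For every $Q$ we have $\Elo({\cal E}_{\rm opt})\ge E_{\rm opt}(Q,R,D)$ and
\begin{displaymath}
\Ehi({\cal E}_{\rm opt})\le\lim_{\epsilon\downarrow0}
\min\big\{E_e(Q,R,D-\epsilon),\,E^e(Q,R-\epsilon,D)\big\}.
\end{displaymath}

(ii) If $R>-D$, then for every $Q$
\begin{equation} \label{eqMain}
\lim_{n\to\infty}\Big\{-\frac1n\ln\Pr\{{\cal E}_{\rm opt}\}\Big\}
\;=\;E_{\rm opt}(Q,R,D).
\end{equation}

(iii) If $R<-D$, then (\ref{eqMain}) holds, with both sides $+\infty$,
when $Q$ is a point mass.

Consequently, whenever $R\ne-D$,
\begin{equation} \label{eqMainSup}
\sup_Q\Elo({\cal E}_{\rm opt})=\sup_Q\Ehi({\cal E}_{\rm opt})
=\sup_QE_{\rm opt}(Q,R,D).
\end{equation}
\end{thm}

Theorem~6 of \cite{TZ} asserts (\ref{eqMainSup}) away from the line $R=-D$ and
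from a finite set of negative thresholds $D_{\min}(Q)$. At the excluded points
it asserts the bounds (i), maximized over $Q$. Thus the second exclusion can be
dropped. The first cannot: we show below that (\ref{eqMainSup}) fails for $R=-D$.

For $D\ge0$ the exponent reduces to Forney's bound, by the following observation
of \cite{TZ}. H\"older's inequality gives
\begin{displaymath}
\phi_y(1-s\rho)\,\phi_y(s)^\rho\;\ge\;
\phi_y\big(\tfrac1{1+\rho}\big)^{1+\rho},
\end{displaymath}
with equality at $s=\frac1{1+\rho}$. By (\ref{eqE0Chan}), no larger $s$ improves
on this value when $D\ge0$. Hence $E_e=\sup_{0\le s,\rho\le1}F\le E^e$,
and $E_{\rm opt}$ is the supremum over Forney's square.

\section{Proofs} \label{Proofs}
We quote two standard results.

{\em Minimax theorem} \cite{Sion}.
Let $A$ and $K$ be nonempty convex subsets of Euclidean spaces, with $A$ compact.
If $f:A\times K\to\mathbb{R}$ is continuous, convex in its first argument and
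concave in its second, then $\min_A\sup_Kf=\sup_K\min_Af$.

{\em Probabilities of types} \cite[Lemmas~2.2 and~2.6]{CK}.
There are at most $(n+1)^{|{\cal X}||\hat{\cal X}|}$ joint types of length $n$.
If $V=T\circ W$ is one of them and ${\bf x}$ has type $T$, then
\begin{align}
\Pr\{{\bf X}\text{ has type }T\}&=e^{-n[a(V)+o(1)]},\label{eqType1}\\
M\cdot\Pr\{({\bf x},\hat{\bf X}_1)\text{ has type }V\}&=e^{-n[b(V)+o(1)]},
\label{eqType2}
\end{align}
where the terms $o(1)$ are uniform in $V$, and the probability in
(\ref{eqType2}) is the same for all such ${\bf x}$.

\subsection{The explicit formulas}
{\em Proof of Theorem~\ref{thmExplicit}:}
Nonnegativity of divergence gives the Gibbs identity
\begin{displaymath}
\min_U\Big\{D(U\|U_0)+\sum_zU(z)f(z)\Big\}=-\ln\sum_zU_0(z)e^{-f(z)}.
\end{displaymath}
Apply it first to each row $W(\cdot\,|\,x)$ and then to $T$. For $\rho,s\ge0$,
\begin{align*}
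&\min_V\,\{a+\rho b+\rho sc\}\\
&=\min_T\Big\{D(T\|P)-\rho\sum_xT(x)\ln g_s(x)\Big\}-\rho R=F(s,\rho).
\end{align*}
Put $\lambda=\rho s$. The function $a+\rho b+\lambda c$ is convex in $V$ and
affine in $(\rho,\lambda)$. The two strips become the convex sets
\begin{displaymath}
K_1=\{(0,0)\}\cup\big((0,1]\times[0,\infty)\big),\quad
K_2=\{0\le\lambda\le\rho\}.
\end{displaymath}
By the minimax theorem, the supremum of $F$ over the $i$th strip equals
\begin{displaymath}
\min_V\Big\{a+\sup_{(\rho,\lambda)\in K_i}(\rho b+\lambda c)\Big\}.
\end{displaymath}
Over $K_1$ the inner supremum is $|b|^+$ if $c\le0$, and $+\infty$ otherwise.
The set $K_2$ is the cone generated by $(1,0)$ and $(1,1)$, so over $K_2$ it is
$0$ if $b\le0$ and $b+c\le0$, and $+\infty$ otherwise.
This gives (\ref{eqImp1}) and (\ref{eqImp2}). $\Box$

\subsection{Upper bounds on the probabilities}
\begin{lemma} \label{lemUpper}
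Let $Z_1,\ldots,Z_M$ be independent positive random variables, and let
$u_s=\sum_m\mathbb{E}[Z_m^s]$. For an integer $k\ge1$, $s\ge0$ and $0\le t\le1$,
\begin{align}
\Pr\Big\{\max_mZ_m\ge\tfrac1k\Big\}&\;\le\;k^su_s,\label{eqOne}\\
\Pr\Big\{\max_mZ_m<\tfrac1k,\;\;\sum_mZ_m>1\Big\}&\;\le\;(k\,u_t)^k.
\label{eqMany}
\end{align}
\end{lemma}
\begin{proof}
The union bound and Markov's inequality give (\ref{eqOne}).
Let ${\cal A}$ be the event in (\ref{eqMany}), and let
\begin{displaymath}
S\;=\sum_{m_1,\ldots,m_k\text{ distinct}}Z_{m_1}\cdots Z_{m_k},
\end{displaymath}
a sum over ordered $k$-tuples. On ${\cal A}$, deleting fewer than $k$ terms from
$\sum_mZ_m$ leaves at least $1/k$. Summing over $m_k$, then over $m_{k-1}$,
and so on, we get $S\ge k^{-k}$ on ${\cal A}$. Therefore
\begin{align*}
\Pr\{{\cal A}\}\;&\overset{(a)}{\le}\;k^{kt}\,\mathbb{E}[S^t]\\
&\overset{(b)}{\le}\;k^k\sum_{m_1,\ldots,m_k\text{ distinct}}
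\mathbb{E}\big[Z_{m_1}^t\cdots Z_{m_k}^t\big]
\;\overset{(c)}{\le}\;(k\,u_t)^k.
\end{align*}
Here ($a$) is Markov's inequality, ($b$) uses
$(\sum_iz_i)^t\le\sum_iz_i^t$ for $t\le1$, and ($c$) uses the independence of
variables with distinct indices. (If $M<k$, then ${\cal A}$ is empty.)
\end{proof}

We apply the lemma conditionally on ${\bf X}$.
Then $u_s=M\prod_{i=1}^ng_s(X_i)$, so for all $s,\rho\ge0$
\begin{displaymath}
\mathbb{E}\big[u_s^{\,\rho}\big]\;\le\;e^{-nF(s,\rho)}.
\end{displaymath}
An upper bound on a probability remains valid when raised to a power in $[0,1]$.
Raise the bound (\ref{eqOne}) to the power $\rho\in[0,1]$ and the bound
(\ref{eqMany}) to the power $r/k$, where $0\le r\le k$.
Averaging over ${\bf X}$ gives, for every $n$,
\begin{align}
\Pr\{{\cal E}_s\}&\;\le\;e^{-nF(s,\rho)},\label{eqUp1}\\
\Pr\{{\cal E}_\Sigma\}&\;\le\;k^{s\rho}\,e^{-nF(s,\rho)}+k^r\,e^{-nF(t,r)},
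\label{eqUp2}
\end{align}
where (\ref{eqUp1}) uses only (\ref{eqOne}), with $k=1$.
Here $(s,\rho)$ is any point of the first strip. Since $k$ is arbitrary,
$(t,r)$ is any point of the second. The prefactors do not depend on $n$.
Letting $n\to\infty$, and then optimizing the two points by
Theorem~\ref{thmExplicit}, we obtain $\Elo({\cal E}_s)\ge E_s(Q,R,D)$ and
(\ref{eqSumLo}).

\subsection{Lower bounds on the probabilities}
To {\em round} a distribution on a set of $J$ points to denominator $\ell$,
decrease each probability to the nearest multiple of $1/\ell$, and give the freed
mass to a point of least distortion. The result is a type within $L_1$ distance
$2J/\ell$ of the original distribution, and its mean distortion is no larger.

\begin{lemma} \label{lemLower}
Fix any $V$. With probability at least $e^{-n[a(V)+|b(V)|^++o(1)]}$, we have both
\begin{displaymath}
\max_mZ_m\ge e^{-nc(V)},\qquad\sum_mZ_m\ge e^{-n[b(V)+c(V)+o(1)]}.
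\end{displaymath}
\end{lemma}
\begin{proof}
Round $V$ to a joint type $V_n=T_n\circ W_n$ of denominator $n$.
Then $V_n\to V$ and $c(V_n)\le c(V)$. By (\ref{eqType1}) and continuity,
${\bf X}$ has type $T_n$ with probability $e^{-n[a(V)+o(1)]}$.
Condition on such an ${\bf X}$. The number $N$ of indices $m$ for which
$({\bf X},\hat{\bf X}_m)$ has type $V_n$ is binomial, with mean
$\mu=e^{-n[b(V)+o(1)]}$ by (\ref{eqType2}), and with
$\mathbb{E}[N^2]\le\mu+\mu^2$. By the Cauchy--Schwarz inequality
(the Paley--Zygmund argument),
\begin{displaymath}
\tfrac\mu2\;\le\;\mathbb{E}\big[N\,{\bf 1}\{N>\tfrac\mu2\}\big]
\;\le\;\sqrt{(\mu+\mu^2)\Pr\{N>\tfrac\mu2\}}.
\end{displaymath}
Hence
\begin{displaymath}
\Pr\{N>\tfrac\mu2\}\;\ge\;\tfrac18\min\{1,\mu\}\;=\;e^{-n[|b(V)|^++o(1)]}.
\end{displaymath}
On this event $N\ge\max\{1,\mu/2\}$, and each of the $N$ codewords has
$Z_m=e^{-nc(V_n)}\ge e^{-nc(V)}$.
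\end{proof}

{\em Proof of Theorems~\ref{thmSuccess} and~\ref{thmSum}:}
Only the bounds on $\Ehi$ remain. Each is trivial if the corresponding minimum
is over an empty set. Otherwise we apply Lemma~\ref{lemLower} to a minimizer $V$,
with $a,b,c$ always taken at the given $(R,D)$.
\begin{itemize}
\item If $V$ attains $E_s(Q,R,D)$, then $c\le0$, so the event of the lemma
implies ${\cal E}_s$. This proves Theorem~\ref{thmSuccess}.
\item If $V$ attains $E_s(Q,R,D-\epsilon)$, then $c<0$, so the event implies
$\max_mZ_m>1$, and hence ${\cal E}_\Sigma$.
\item If $V$ attains $E^s(Q,R-\epsilon,D)$, then $|b|^+=0$ and $b+c<0$,
so the event implies ${\cal E}_\Sigma$ for large $n$.
\end{itemize}
The last two items prove (\ref{eqSumHi}). Finally, if $R>0$, then $M\ge2$ for
large $n$. Since every $Z_m$ is positive, ${\cal E}_s\subseteq{\cal E}_\Sigma$,
and so $\Ehi({\cal E}_\Sigma)\le E_s(Q,R,D)$. $\Box$

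\subsection{The optimum tradeoff decoder}
{\em Proof of Theorem~\ref{thmMain}:}
Part (i) is Theorem~\ref{thmSum} under the substitution of
Section~\ref{Channels}. The limit in $\epsilon$ exists by monotonicity.

For (ii), fix an output letter $y_0$ and let
\begin{displaymath}
V_0\big((x,y),\hat x\big)\;=\;Q(x)\,{\bf 1}\{y=y_0\}\,Q(\hat x).
\end{displaymath}
Then $b(V_0)=-R$, and $c(V_0)=-D$ because $d$ is antisymmetric in $x,\hat x$.
So $E^e$ is finite for $R\ge\max\{0,-D\}$, and $E_e$ is finite for $D\ge0$.
By Theorem~\ref{thmExplicit}, both are suprema of affine functions of $(R,D)$,
hence convex. It follows that $E^e$ is continuous in $R$ for $R>\max\{0,-D\}$,
and $E_e$ is continuous in $D$ for $D>0$.

If $R>0$, Theorem~\ref{thmSum} gives
\begin{displaymath}
\Ehi({\cal E}_{\rm opt})\le\min\big\{E_e(Q,R,D),\,E^e(Q,R-\epsilon,D)\big\},
\end{displaymath}
and the right-hand side tends to $E_{\rm opt}$ as $\epsilon\downarrow0$.
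If $R=0$, then $D>0$, and (i) gives $\Ehi({\cal E}_{\rm opt})\le E_e$.
In this case $b\ge0$, so every $V$ admissible in (\ref{eqImp2}) has $b=0$ and
$c\le0$. Thus $E_e\le E^e$, that is, $E_e=E_{\rm opt}$.
Together with the lower bound in (i), this proves (ii).

For (iii), let $Q$ be a point mass, so that $d\equiv0$.
Then $\sum_mZ_m=Me^{nD}\le1$, and $\Pr\{{\cal E}_{\rm opt}\}=0$.
Also, every $V$ has $c=-D>0$ and $b+c=-R-D>0$, so $E_e=E^e=+\infty$. $\Box$

On the line $R=-D$, a point mass still gives $\Pr\{{\cal E}_{\rm opt}\}=0$,
whereas $E_{\rm opt}\le a(V_0)\le-\ln\min_xP(y_0\,|\,x)$ for every $Q$.
So (\ref{eqMainSup}) fails there.

\subsection{Encoding failure}
This proof follows the outline of \cite[Sec.~VI]{TZ}, except that rounding
removes the need to perturb $D$.

{\em Proof of Theorem~\ref{thmFailure}:}
For ${\bf x}$ of type $T$, let $p=\Pr\{d({\bf x},\hat{\bf X}_1)\le nD\}$.
Uniformly in $T$,
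\begin{equation} \label{eqBall}
Mp\;=\;e^{-n[R(T,Q,D)-R+o(1)]}.
\end{equation}
Indeed, both sides vanish if $R(T,Q,D)=+\infty$. Otherwise, for ``$\le$'',
sum (\ref{eqType2}) over the joint types with marginal $T$ and $c\le0$.
For ``$\ge$'', take $W$ attaining $R(T,Q,D)$, and round each row with $T(x)>0$
to denominator $nT(x)$. This gives a joint type with marginal $T$ and $c\le0$,
within distance $2|{\cal X}||\hat{\cal X}|/n$ of $T\circ W$.
Now use (\ref{eqType2}) and the uniform continuity of $b$.

Given ${\bf X}={\bf x}$, failure has probability $(1-p)^M$, which lies between
$1-Mp$ and $e^{-Mp}$. Fix $\epsilon>0$. By (\ref{eqBall}), the types with
$R(T,Q,D)<R-\epsilon$ contribute at most $\exp\{-e^{n\epsilon/2}\}$ to
$\Pr\{{\cal E}_f\}$ for large $n$. Summing (\ref{eqType1}) over the other types
gives $\Elo({\cal E}_f)\ge E_f(Q,R-\epsilon,D)$.

Conversely, let $T$ be any distribution with $R(T,Q,D)\ge R+\epsilon$,
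and take types $T_n\to T$. The set $\{T':R(T',Q,D)\le R+\epsilon/2\}$ is closed,
since it consists of the marginals of the compact set
$\{V:c\le0,\;b\le\epsilon/2\}$. So $T_n$ eventually lies outside it,
and $Mp\to0$ along $T_n$ by (\ref{eqBall}). Then (\ref{eqType1}) gives
$\Ehi({\cal E}_f)\le D(T\|P)$, and hence
$\Ehi({\cal E}_f)\le E_f(Q,R+\epsilon,D)$.
Letting $\epsilon\downarrow0$ completes the proof. $\Box$

\begin{thebibliography}{15}

\bibitem{TZ}
S.~Tridenski and R.~Zamir, ``Exponential source/channel duality,''
arXiv:1701.07695, 2017.

\bibitem{Forney68}
G.~D. Forney, Jr., ``Exponential error bounds for erasure, list, and decision
feedback schemes,'' \emph{IEEE Trans. on Information Theory}, vol.~14, no.~2,
pp. 206--220, 1968.

\bibitem{Merhav08}
N.~Merhav, ``Error exponents of erasure/list decoding revisited via moments of
distance enumerators,'' \emph{IEEE Trans. on Information Theory}, vol.~54,
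no.~10, pp. 4439--4447, 2008.

\bibitem{SBM}
A.~Somekh-Baruch and N.~Merhav, ``Exact random coding exponents for erasure
decoding,'' \emph{IEEE Trans. on Information Theory}, vol.~57, no.~10,
pp. 6444--6454, 2011.

\bibitem{WM}
N.~Weinberger and N.~Merhav, ``Simplified erasure/list decoding,''
arXiv:1412.1964, 2014.

\bibitem{HWM}
W.~Huleihel, N.~Weinberger, and N.~Merhav, ``Erasure/list random coding error
exponents are not universally achievable,'' arXiv:1410.7005, 2014.

\bibitem{Toolbox}
N.~Merhav and N.~Weinberger, ``A toolbox for refined information-theoretic
analyses with applications,'' arXiv:2406.00744, 2024.

\bibitem{TZlong}
S.~Tridenski and R.~Zamir, ``Analogy and duality between random channel coding
and lossy source coding,'' arXiv:1701.07707, 2017.

\bibitem{EF}
N.~Elkayam and M.~Feder, ``One-shot information theory via the pairwise error
probability: Lossy, joint source-channel, erasure, and multiuser coding,''
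arXiv:2608.15169, 2026.

\bibitem{FN}
D.~Kh. Fuk and S.~V. Nagaev, ``Probability inequalities for sums of independent
random variables,'' \emph{Theory of Probability and Its Applications}, vol.~16,
no.~4, pp. 643--660, 1971.

\bibitem{SSS}
J.~P. Schmidt, A.~Siegel, and A.~Srinivasan, ``Chernoff--Hoeffding bounds for
applications with limited independence,'' \emph{SIAM J. on Discrete
Mathematics}, vol.~8, no.~2, pp. 223--250, 1995.

\bibitem{Gallager68}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}.
Wiley, 1968.

\bibitem{MerhavList}
N.~Merhav, ``List decoding---random coding exponents and expurgated
exponents,'' arXiv:1311.7298, 2013.

\bibitem{Sion}
M.~Sion, ``On general minimax theorems,'' \emph{Pacific J. of Mathematics},
vol.~8, no.~1, pp. 171--176, 1958.

\bibitem{CK}
I.~Csisz\'ar and J.~K{\"o}rner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

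\end{thebibliography}
\end{document}
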